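\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[General Morse--Smale flows]{Resonant states and long time asymptotics\\ of general Morse--Smale flows}
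\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Pollicott--Ruelle resonant states of any smooth Morse--Smale flow, lifted in any way to a vector bundle. No linearization, flatness or diagonalizability is assumed. We also bound the resolvent along vertical lines and expand correlations to every exponential order, closed orbits included. Finally, we show that nearby resonances must in general be summed in packets, and that transversality cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cE\to M$ be a smooth complex vector bundle over a closed manifold of dimension $n$, and let $V$ be a smooth vector field with flow $\varphi^t$. A \emph{lift} of $V$ is an operator $\X$ on sections of $\cE$ such that $\X(f\psi)=(Vf)\psi+f\X\psi$ for all smooth functions $f$. The main example is the Lie derivative on differential forms with values in a flat bundle. The transport equation
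$$\boxed{\partial_tu=-\X u,\qquad u(0)=\psi}$$
is solved by $u(t)=T_t\psi$, where $(T_t\psi)(\varphi^tp)=\Phi^t(p)\psi(p)$ for a linear cocycle $\Phi^t$. Our subject is the behaviour of $T_t\psi$ for large $t$ when $\varphi^t$ is a Morse--Smale flow.

A discrete spectrum governing such questions was constructed for Anosov flows by Butterley and Liverani~\cite{BL} and by Faure and Sj\"ostrand~\cite{FS}, and near one basic set by Dyatlov and Guillarmou~\cite{DG}. The global theory of Morse--Smale flows is due to Dang and Rivi\`ere. They expanded the correlations of nonresonant gradient flows in~\cite{DR0}, and proved discreteness of the spectrum for $C^1$-linearizable flows in~\cite{DR1}. In~\cite{DR2}, which is our starting point, they found all resonances and resonant states of the Lie derivative twisted by a flat connection. They assumed that the flow is $C^\infty$-linearizable near each fixed point and closed orbit, and that the linear parts and the holonomies are diagonalizable.

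The \emph{resonances} have since been obtained in greater generality. Gradient flows with $C^1$ linearizing charts were treated in~\cite{DRW}. Meddane~\cite{Me} continued the resolvent meromorphically for all Axiom~A flows with strong transversality. Jin and Tao~\cite{JT} showed that the resonances of these flows are those of their basic sets, and computed them for Morse--Smale flows by a trace formula; they mention a similar approach in Meddane's thesis. So we claim no novelty for the existence and the location of the resonances, although we prove both along the way.

A trace formula does not give the form of the resonant states or the orders of the poles. Nor does the list of resonances give the long time behaviour of $T_t\psi$. Each closed orbit produces infinitely many resonances on vertical lines, and one has to control the resolvent up to infinity along these lines. Expansions are known in the basin of one attracting cycle~\cite{Mz}, but we know of no global expansion to all orders for flows with closed orbits, even under the hypotheses of~\cite{DR2}. We solve these problems for all Morse--Smale flows and all lifts.

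\subsection{Correlations and resonances}
Let $\psi$ be a smooth section of $\cE$ and $\phi$ a smooth density with values in $\cE^*$. For $\re z$ large, put
$$\boxed{C_{\psi,\phi}(t)=\la T_t\psi,\phi\ra,\qquad R(z)=\int_0^\infty e^{-tz}T_t\,dt,\qquad \widehat C_{\psi,\phi}(z)=\la R(z)\psi,\phi\ra.}$$
The \emph{resonances} are the poles of the continuation of $R(z):C^\infty(M,\cE)\to\cD'(M,\cE)$. We write $\cR$ for their set, $\pi_w$ for the residue at $w$, and $p(w)$ for the order of the pole. The elements of the range of $\pi_w$ are the \emph{resonant states}.

\section{Statement of the main results}

Let $\Lambda$ be a \emph{critical element}, that is, a fixed point or a closed orbit, and assume that it is hyperbolic. Let $n_s$ and $n_u$ be its numbers of contracting and expanding directions. Below, $\alpha\in\N^{n_s}$ and $\beta\in\N^{n_u}$, and eigenvalues are repeated according to algebraic multiplicity.

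Suppose that $\Lambda$ is a closed orbit of minimal period $P_\Lambda$. Let $\mu_i$ and $\nu_i$ be the eigenvalues of its linearized Poincar\'e map, with $|\mu_i|<1<|\nu_i|$, and let $\rho_j$ be those of $\Phi^{P_\Lambda}$ at a point of $\Lambda$. Put
$$\lambda_{j\alpha\beta}=\rho_j\,|\mu_1\cdots\mu_{n_s}|\,\mu^\alpha\nu^{-\beta},\qquad m_\Lambda(w)=\#\{(j,\alpha,\beta):\lambda_{j\alpha\beta}=e^{P_\Lambda w}\}.$$
Suppose that $\Lambda$ is a fixed point. Let $a_i^s$ and $a_i^u$ be the eigenvalues of $dV(\Lambda)$, with $\re a_i^s<0<\re a_i^u$, and let $e_j$ be those of the endomorphism of $\cE_\Lambda$ induced by $\X$. Put
$$z_{j\alpha\beta}=-e_j+\sum_i(1+\alpha_i)a^s_i-\sum_i\beta_ia^u_i,\qquad m_\Lambda(w)=\#\{(j,\alpha,\beta):z_{j\alpha\beta}=w\},$$
and set $P_\Lambda=1$, $\lambda_{j\alpha\beta}=e^{z_{j\alpha\beta}}$. In both cases, define the polynomials
$$Q_{\Lambda,N}(\lambda)=\prod_{j,\ |\alpha|<N,\ |\beta|<N}(\lambda-\lambda_{j\alpha\beta}).$$

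\subsection{Resonant states}
Conormal bundles are taken without their zero section. Set
$$\Gamma^u=\bigcup_\Lambda N^*W^u(\Lambda),$$
$$\cS(w)=\{u\in\cD'(M,\cE):\ \WF(u)\subset\Gamma^u,\ (\X+w)^pu=0\text{ for some }p\}.$$
A \emph{local state} at $\Lambda$ is a germ along $\Lambda$ of a distribution which is supported in the local unstable manifold, has its wavefront set in the conormal bundle of that manifold, and is killed by a power of $\X+w$. Local states form a space $\cS_\Lambda(w)$. Let $p_\Lambda(w)\ge0$ be the nilpotency order of $\X+w$ on it. We write $\Lambda'\prec\Lambda$ if $\Lambda'\neq\Lambda$ and $W^u(\Lambda')\subset\overline{W^u(\Lambda)}$.

\begin{theo}[Resonant states]\label{t:states}
Let $V$ be a smooth Morse--Smale vector field and $\X$ any lift of $V$. Then $R(z)$ extends meromorphically to $\C$, and the following holds for every $w\in\C$.
\begin{enumerate}
\item The range of $\pi_w$ is $\cS(w)$.
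\item The space $\cS_\Lambda(w)$ has dimension $m_\Lambda(w)$. The action of $\X$ on it is determined, up to conjugacy, by a finite jet of $\X$ along $\Lambda$.
\item There are linear maps $E_\Lambda:\cS_\Lambda(w)\to\cS(w)$ such that $E_\Lambda v$ has germ $v$ at $\Lambda$ and is supported in $\overline{W^u(\Lambda)}$, and
$$\boxed{\cS(w)=\bigoplus_\Lambda E_\Lambda\,\cS_\Lambda(w).}$$
\item The order of the pole satisfies
$$\max_\Lambda p_\Lambda(w)\le p(w)\le\max_{\Lambda^1\succ\dots\succ\Lambda^k}\ \sum_{i=1}^kp_{\Lambda^i}(w).$$
\end{enumerate}
\end{theo}

This removes all the additional hypotheses from the main theorem of~\cite{DR2}. Part~(1) is the global version of a characterization from~\cite{DG}; it was suggested in~\cite[\S2.1]{DR1}. Proposition~\ref{p:local} computes the local states. Their leading terms are the linear models of~\cite{DR2}, but they need not be true eigenmodes. For example, at the source $V=y_1\partial_{y_1}+(2y_2+y_1^2)\partial_{y_2}$ one has $(V-2)y_2=y_1^2$, which forces a multiple pole at $w=-2$.

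\subsection{Expansion of correlations}
By Theorem~\ref{t:states}, the real parts of the resonances form a set $\Sigma$ with finitely many points in each half-line $[-A,\infty)$. For $\sigma\in\Sigma$, the resonances on the line $\re z=\sigma$ form a finite union of points and arithmetic progressions. We can therefore fix heights $b_l\in[l,l+\frac12]$, $l\in\Z$, such that the points $\sigma+ib_l$ stay at a positive distance from $\cR$. Define the \emph{packets}
$$\Pi_{\sigma,l}=\sum_{\re w=\sigma,\ b_l<\im w<b_{l+1}}\pi_w .$$
Their number of terms is bounded in $l$.

\begin{theo}[Long time asymptotics]\label{t:time}
Let $V$ be a smooth Morse--Smale vector field and $\X$ any lift of $V$. For every $A>0$ there are $N,r,d$ and $C$ such that, for all smooth $\psi,\phi$ and all $t\ge0$,
\begin{equation}\label{e:difference}
\Big|\Big\la\prod_\Lambda Q_{\Lambda,N}(T_{P_\Lambda})\,T_t\psi,\phi\Big\ra\Big|\le Ce^{-At}\|\psi\|_{C^r}\|\phi\|_{C^r}.
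\end{equation}
For $\re z\ge-A$, one has
\begin{equation}\label{e:resolvent}
|\widehat C_{\psi,\phi}(z)|\le C\|\psi\|_{C^r}\|\phi\|_{C^r}\prod_{w\in\cR,\ |z-w|<1}|z-w|^{-p(w)}.
\end{equation}
The correlations have the expansion
\begin{equation}\label{e:expansion}
\boxed{C_{\psi,\phi}(t)=\sum_{\sigma\in\Sigma,\ \sigma\ge-A}\ \sum_{l\in\Z}\la T_t\Pi_{\sigma,l}\psi,\phi\ra+O\big(e^{-At}\|\psi\|_{C^r}\|\phi\|_{C^r}\big),}
\end{equation}
whose terms satisfy, for every $k\ge2$,
\begin{equation}\label{e:packet}
|\la T_t\Pi_{\sigma,l}\psi,\phi\ra|\le C_k(1+|l|)^{-k}(1+t)^de^{\sigma t}\|\psi\|_{C^{r+k}}\|\phi\|_{C^r}.
\end{equation}
If distinct resonances of real part $\sigma$ satisfy $|w-w'|\ge C^{-1}(1+|w|)^{-C}$ for some $C>0$, then $\sum_{\re w=\sigma}\la T_t\pi_w\psi,\phi\ra$ converges absolutely without any grouping.
\end{theo}

Each $T_t\pi_w$ is $e^{tw}$ times a polynomial in $t$. The separation condition holds, for instance, when the closed orbits contributing to the line have commensurable periods. Grouping of exponentials is classical for mean-periodic functions~\cite{Sc}, and here it cannot be avoided.

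\begin{theo}[Small divisors]\label{t:divisors}
There are a $C^\infty$-linearizable Morse--Smale flow on the two-torus and smooth scalar $\psi,\phi$ such that, for $\X=V$ and every $t$, the numbers $\la T_t\pi_w\psi,\phi\ra$ with $\re w=-1$ are unbounded.
\end{theo}

\subsection{Necessity of transversality}
A Morse--Smale flow has a nonwandering set made of finitely many hyperbolic critical elements, and its stable and unstable manifolds meet transversally. The second condition cannot be removed.

\begin{theo}\label{t:converse}
Suppose that the nonwandering set of $V$ is a finite union of hyperbolic critical elements, and that $V$ is not Morse--Smale.
\begin{enumerate}
\item For every lift $\X$, there are $\Lambda$, $w$ and $v\in\cS_\Lambda(w)$ such that $v$ is not the germ of any element of $\cS(w)$.
\item If $n\le3$, there is a real function $W\in C^\infty(M)$ such that, for $\X=V-W$, all the $m_\Lambda$ vanish on $\{\re w>0\}$, but $\widehat C_{1,\mathrm{vol}}$ has a singularity on the positive real axis.
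\item There is such a $V$ in dimension $3$, with four critical elements and no cycle, for which some $\widehat C_{\psi,\phi}$ with $\X=V$ has a vertical line as a natural boundary.
\end{enumerate}
\end{theo}

Thus, among these flows, the conclusion of Theorem~\ref{t:states} characterizes the Morse--Smale ones. For $n\le3$, the location of the singularities for all scalar lifts already does so. We do not know whether this last statement holds for $n\ge4$.

\subsection{Method and organization}
The main point is~\eqref{e:difference}: up to an exponentially small error of any order, correlations solve a linear difference equation whose delays are the periods. We prove it without anisotropic Sobolev spaces. Linearizing charts are replaced by Shilnikov's parametrization of orbits through boundary data~\cite{Sh,De}. From~\cite{DR2} we borrow the induction along Smale's order and the use of $\pi_w$ to extend local states.

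Section~\ref{s:reminder} collects preliminaries. Sections~\ref{s:chart} and~\ref{s:local} study one critical element. Section~\ref{s:difference} proves the difference equation, and Section~\ref{s:proof} deduces Theorems~\ref{t:states} and~\ref{t:time}. Section~\ref{s:sharp} proves Theorems~\ref{t:divisors} and~\ref{t:converse}. The appendix contains the arguments on ordinary differential equations.

\section{A reminder on Smale's order and on wavefront sets}\label{s:reminder}

\subsection{Smale's order}
We use the following facts about Morse--Smale flows, see~\cite{Sm} and~\cite[\S3]{DR1}. The unstable manifolds partition $M$. The closure of each is a union of unstable manifolds, and $\prec$ is a strict partial order. Finally, $W^u(\Lambda)\cap W^s(\Lambda)=\Lambda$.

Number the critical elements $\Lambda_1,\dots,\Lambda_K$ so that $\Lambda_j\prec\Lambda_i$ implies $j>i$. Then $\Omega_i=\bigcup_{j\le i}W^u(\Lambda_j)$ is open and invariant. If $W^u(\Lambda_j)$ meets $W^s(\Lambda_i)$, its closure meets $\Lambda_i$, so $j\le i$. Hence
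\begin{equation}\label{e:order}
W^s(\Lambda_i)\setminus\Lambda_i\subset\Omega_{i-1}.
\end{equation}
The set $\Gamma^u$ is invariant under the flow, and its elements annihilate $V$. Transversality says that it is disjoint from every $N^*W^s(\Lambda)$.

\subsection{Wavefront sets of families}
Let $\cB$ be a bounded set of distributions. A covector lies outside $\WF(\cB)$ if, for one cutoff $\chi$ not vanishing at its base point, the Fourier transforms $\widehat{\chi u}$ decay rapidly in a conic neighbourhood of it, \emph{uniformly} in $u\in\cB$. The cone $\WF(\cB)$ is closed. It is empty exactly when $\cB$ is bounded in $C^\infty$. We need three rules, in which $\cF$ is a set of smooth maps, compact in the $C^\infty$ topology.
\begin{itemize}
\item[(W1)] $\WF(\cB)$ does not increase if we differentiate, multiply by a bounded set of smooth matrix functions, or integrate elements of $\cB$ against measures of bounded mass. Also $\WF(\cB\cup\cB')=\WF(\cB)\cup\WF(\cB')$.
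\item[(W2)] Suppose that $df(q)^T\zeta\neq0$ whenever $f\in\cF$ and $(f(q),\zeta)\in\WF(\cB)$. Then $\{f^*u:f\in\cF,u\in\cB\}$ is bounded, and its wavefront set is contained in the set of these $(q,df(q)^T\zeta)$.
\item[(W3)] Suppose that the elements of $\cB$ are supported in a closed set $S$, and that $(f,q)\mapsto f(q)$ is proper on $\cF\times S$. Then $\{f_*u:f\in\cF,u\in\cB\}$ is bounded. Each point of its wavefront set has the form $(f(q),\zeta)$ with $f\in\cF$, $q\in S$ and $(q,df(q)^T\zeta)\in\WF(\cB)\cup0$.
\end{itemize}
For one map and one distribution, these are the standard rules of~\cite[\S\S8.1--8.2]{Ho}. Their proofs are uniform. Indeed, (W2) and (W3) rest on the rapid decay of $\int\chi(q)e^{i(f(q)\cdot\zeta-q\cdot\zeta')}dq$ where $|df^T\zeta-\zeta'|\ge\kappa(|\zeta|+|\zeta'|)$, and each constant there depends only on $\kappa$, $\chi$ and finitely many derivatives of $f$.

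We call $\cB$ \textbf{admissible} if it is bounded and $\WF(\cB)\subset\Gamma^u$. This is a local property. If $\cB$ is admissible, so is $\{T_tu:u\in\cB,\ |t|\le t_0\}$ for every $t_0$.

\section{The flow near a critical element}\label{s:chart}

We write all formulas for a closed orbit $\Lambda$ of period $P$. For a fixed point, delete the variable $\theta$ and everything attached to it.

The appendix provides coordinates $(\theta,x,y)\in\R\times\R^{n_s}\times\R^{n_u}$ near $\Lambda$, subject to an identification $(\theta+P,x,y)\sim(\theta,J_sx,J_uy)$ with orthogonal involutions $J_s,J_u$, in which
\begin{equation}\label{e:V}
V=(1+H_1x+H_2y)\,\partial_\theta+(A_s+F)x\cdot\partial_x+(A_u+G)y\cdot\partial_y .
\end{equation}
The matrices $A_s,A_u$ are constant, with $\la A_sx,x\ra\le-2c|x|^2$ and $\la A_uy,y\ra\ge2c|y|^2$ for some $c>0$. The smooth functions $F,G$ vanish on $\Lambda=\{x=y=0\}$. After a dilation, $F,G,H_1,H_2$ have $C^1$ norm at most $\eps$ on $\{|x|,|y|\le2\}$, where $\eps$ is as small as we wish and $A_s,A_u,c$ do not depend on it. Along orbits, $|x|$ then decreases and $|y|$ increases at a rate at least $c$. All the constructions below respect the identification.

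For $0<\delta\le1$, put
$$U=\{|x|<1,\ |y|<\delta\},\qquad S=U\cap\{|x|\le1/2\}.$$
We use the density $d\theta\,dx\,dy$ and trivialize $\cE$, so that $\X=V+B$ with a matrix function $B$. This is possible because complex bundles over a circle are trivial. Let $C_0=1+\sup_U\|B\|$.

\begin{lemm}\label{l:shilnikov}
For $t\ge0$ and $q=(\theta,x,y)\in U$, there is a unique orbit segment of length $t$ in $U$ that starts with the coordinate $x$ and ends with the coordinates $\theta,y$. Write its first and last points as
$$\gamma_t^-(q)=(\theta-t+\Theta_t(q),\,x,\,Y_t(q)),\qquad\gamma_t^+(q)=(\theta,\,X_t(q),\,y).$$
The maps $\gamma_t^\pm$ are diffeomorphisms onto open subsets of $U$. Put $\mathsf a_t=|\det\partial_xX_t|\;\Phi^t\circ\gamma_t^-$. Then
$$e^{ct}X_t,\qquad e^{ct}Y_t,\qquad\Theta_t,\qquad e^{-C_0t}\mathsf a_t$$
are bounded on $U$ with all their derivatives, uniformly in $t$. Moreover, $X_t=0$ when $x=0$, $Y_t=0$ when $y=0$, and
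$$|\partial_x\Theta_t|=O(\eps),\qquad|\det\partial_xX_t|\ge e^{(\tr A_s-O(\eps))t}.$$
\end{lemm}

The proof is in the appendix. Let $u$ be a distribution on $U$ supported in $S$. We define the \emph{local evolution} $T_t^Uu$, for $t\geq 0$, to be $T_tu$ on $\gamma_t^+(U)$ and zero elsewhere in $U$. This makes sense because backward orbits leave $U$ only through $\{|x|=1\}$. The $T_t^U$ form a semigroup with generator $-\X$ on distributions supported in $S$, and they preserve admissibility over bounded intervals of time. The change of variables $\gamma_t^+$ gives
\begin{equation}\label{e:kernel}
\boxed{\la T_t^Uu,\phi\ra=\big\la\mathsf a_t\,(\gamma_t^-)^*u,\ \phi\circ\gamma_t^+\big\ra.}
\end{equation}

When the flow is Morse--Smale and $\Lambda=\Lambda_i$, we use~\eqref{e:order} to choose $\delta$ so small that $S\cap\{|x|\ge1/4\}\subset\Omega_{i-1}$. The backward orbit of any point of $S$ with $x\ne0$ meets this set. Therefore
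\begin{equation}\label{e:upstream}
S\setminus\{x=0\}\subset\Omega_{i-1}.
\end{equation}

\section{Conormal solutions near a critical element}\label{s:local}

This section does not use transversality. Let $\cC_N$ be the space of distributions on $U$ of the form
$$v=\sum_{|\alpha|<N}v_\alpha(\theta,y)\,\partial_x^\alpha\delta_0(x),\qquad v_\alpha\in C^\infty,$$
with the $C^\infty$ topology on the coefficients. Let $\cC_{N,L}$ be the subspace where all $v_\alpha$ are $O(|y|^L)$. By~\eqref{e:V}, both are invariant under $\X$.

\begin{lemm}\label{l:decay}
For $L\ge0$, the operators $e^{(cL-C_0)t}T_t^U$ map a bounded subset of $\cC_{N,L}$ into a bounded subset of $\cC_{N,L}$, uniformly in $t\ge0$.
\end{lemm}
\begin{proof}
As $\gamma_t^-$ preserves $x$, formula~\eqref{e:kernel} becomes
$$\la T_t^Uv,\phi\ra=\sum_\alpha(-1)^{|\alpha|}\int\partial_x^\alpha\Big[\mathsf a_t\,(v_\alpha\circ\gamma_t^-)\cdot\phi(\theta,X_t,y)\Big]_{x=0}d\theta\,dy.$$
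Since $X_t=0$ at $x=0$, this defines an element of $\cC_N$. Write $v_\alpha=\sum_{|\beta|=L}y^\beta v_{\alpha\beta}$. Each term of $v_\alpha\circ\gamma_t^-$ then has a factor $Y_t^\beta$. This factor is $O(|y|^L)$, and it is $O(e^{-cLt})$ with all its derivatives. Lemma~\ref{l:shilnikov} bounds the other factors.
\end{proof}

The quotient $\cJ_{N,L}=\cC_N/\cC_{N,L}$ is the space of sections of a bundle of finite rank over $\Lambda$. Its fibres are spanned by the vector-valued monomials $y^\beta\partial_x^\alpha\delta_0$ with $|\alpha|<N$ and $|\beta|<L$. Give such a monomial the \emph{degree} $|\beta|-|\alpha|$. The linearized operator
$$\X_0=\partial_\theta+A_sx\cdot\partial_x+A_uy\cdot\partial_y+B(\theta,0,0)$$
preserves the degree. Multiplication by $x_i$ or $y_i$ raises it, and hence so does $\X-\X_0$. Thus $\partial_tv=-\X v$ is a triangular system on $\cJ_{N,L}$. It follows that $T_t^U$ preserves the finite filtration by degree and acts as $e^{-t\X_0}$ on the graded pieces.

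The operator $e^{-P\X_0}$ acts fibre by fibre. It is $v\mapsto\Phi^P\,v\circ\mathsf M^{-1}$, where $\mathsf M$ is the linearized Poincar\'e map, or $d\varphi^1$ at a fixed point. Triangularizing $\mathsf M$ and $\Phi^P$ over $\C$ shows that its eigenvalues are the $\lambda_{j\alpha\beta}$. The Cayley--Hamilton theorem, applied to each graded piece, now gives
\begin{equation}\label{e:CH}
Q_{\Lambda,N}(T_P^U)\,\cC_N\subset\cC_{N,N}.
\end{equation}

\begin{prop}[Local states]\label{p:local}
Let $w\in\C$ and $N,L\ge1$, with $cL>C_0-\re w$. The quotient map identifies the generalized kernels of $\X+w$ in $\cC_N$ and in $\cJ_{N,L}$. Every nonzero homogeneous element of the generalized kernel of $\X_0+w$ in $\cJ_{N,L}$ is the term of lowest degree of an element of this space. For $N$ and $L$ large, this space is $\cS_\Lambda(w)$ and has dimension $m_\Lambda(w)$.
\end{prop}
\begin{proof}
Put $Z=\X+w$, and let $\cN(\cV)$ be the generalized kernel of $Z$ in a space $\cV$. Suppose that an invariant subspace $\cV'\subset\cV$ splits as $\cN(\cV')\oplus\mathcal I$ with $Z\mathcal I=\mathcal I$. Then
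\begin{equation}\label{e:exact}
0\to\cN(\cV')\to\cN(\cV)\to\cN(\cV/\cV')\to0
\end{equation}
is exact. Indeed, if $Z^pv\in\cV'$, write $Z^pv=v'+Z^pv''$ with $v'\in\cN(\cV')$ and $v''\in\mathcal I$. Then $v-v''\in\cN(\cV)$.

By Lemma~\ref{l:decay}, $Z$ is invertible on $\cC_{N,L}$, with inverse $\int_0^\infty e^{-tw}T_t^Udt$. So~\eqref{e:exact} proves the first assertion.

Each graded piece also splits as above. For a fixed point it has finite dimension, and the eigenvalues of $-\X_0$ on it are the corresponding $z_{j\alpha\beta}$. For a closed orbit, Floquet theory gives a complex $P$-periodic frame in which $\X_0=\partial_\theta+B_0$ with $B_0$ constant. Fourier series then give the splitting. They also show that the dimension of the generalized kernel is the multiplicity of $e^{Pw}$ as an eigenvalue of $e^{-PB_0}$. Now apply~\eqref{e:exact} repeatedly, removing the piece of highest degree each time. This proves the second assertion. It also shows that $\dim\cN(\cC_N)=m_\Lambda(w)$ for $N$ large, whatever $\delta$ is.

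Finally, a distribution supported in $\{x=0\}$ is, near $\Lambda$, a finite sum $v=\sum v_\alpha\partial_x^\alpha\delta_0$ with distributional coefficients~\cite[Th.~2.3.5]{Ho}. If its wavefront set is conormal, then $v_\alpha=\pm\frac1{\alpha!}\int x^\alpha v\,dx$ is smooth by (W3). So $\cS_\Lambda(w)$ is the union of the spaces of germs of $\cN(\cC_N)$ over all $N$ and $\delta$. By the first assertion and the dimension count, these spaces all coincide when $N$ is large.
\end{proof}

The action of $\X$ on $\cJ_{N,L}$ involves only a finite jet of $\X$ along $\Lambda$. This proves part~(2) of Theorem~\ref{t:states}.

\section{A difference equation for the correlations}\label{s:difference}

In this section and the next, the flow is Morse--Smale. We take the same constants $c$ and $C_0$ for all critical elements.

\subsection{Passing a critical element}
The next lemma is where transversality enters the analysis. It matters that the remainder is again admissible, so that it can be fed into the next critical element.

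\begin{lemm}\label{l:passage}
Let $\cB$ be an admissible set of distributions on $U$ supported in $S$, and let $N\ge0$. For $u\in\cB$ and $t\ge0$, one can write $T_t^Uu=v_t(u)+r_t(u)$, where $\{e^{-C_0t}v_t(u)\}$ is bounded in $\cC_N$ and $\{e^{(cN-C_0)t}r_t(u)\}$ is admissible. In particular, taking $N=0$, the set $\{e^{-C_0t}T_t^Uu\}$ is admissible.
\end{lemm}
\begin{proof}
\emph{Step 1: the pullback.} Let $\zeta=(\omega,\xi,\eta)$ be dual to $(\theta,x,y)$. Suppose that $\zeta\in\Gamma^u$ lies over $S\cap\{y=0\}$. As $\zeta(V)=0$, we have $|\omega|\le C_1|\xi|$, with $C_1$ independent of $\eps$. By transversality, $(\omega,\xi)\ne0$. Thus $\xi\ne0$. Since $\WF(\cB)$ is closed, compactness gives $C_\cB$ such that
$$|\omega|\le2C_1|\xi|,\qquad|\eta|\le C_\cB|\xi|$$
for all $\zeta\in\WF(\cB)$ over a neighbourhood of $S\cap\{y=0\}$. For $t$ large, $\gamma_t^-(S)$ lies well inside this neighbourhood. The $dx$ component of $(d\gamma_t^-)^T\zeta$ is
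$$\xi+\omega\,\partial_x\Theta_t+\eta\cdot\partial_xY_t.$$
Fix $\eps$ once and for all so that $2C_1|\partial_x\Theta_t|\le1/4$. This component then has norm at least $|\xi|/2$ for $t\ge t_0$, where $t_0$ depends on $\cB$. The inequality persists on the closure of $\{\gamma_t^-:t\ge t_0\}$. That closure is compact in $C^\infty$, by Lemma~\ref{l:shilnikov} and periodicity in $\theta$. By (W1) and (W2), the distributions
$$g_{t,u}=e^{-C_0t}\mathsf a_t\,(\gamma_t^-)^*u,\qquad t\ge t_0,\ u\in\cB,$$
form a bounded set. They are supported in $S$, and the wavefront set $\Gamma$ of this family is contained in $\{\xi\ne0\}$.

\emph{Step 2: Taylor's formula.} For $s\in[0,1]$, put $\gamma_{t,s}(q)=(\theta,sX_t(q),y)$. For $N\geq 1$,
$$\phi\circ\gamma_t^+=\sum_{|\alpha|<N}\frac{X_t^\alpha}{\alpha!}\,\partial_x^\alpha\phi(\theta,0,y)+\sum_{|\alpha|=N}\frac{NX_t^\alpha}{\alpha!}\int_0^1(1-s)^{N-1}(\partial_x^\alpha\phi)\circ\gamma_{t,s}\,ds .$$
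For $N=0$, the first sum is empty and the second is replaced by $\phi\circ\gamma_{t,1}$. Insert this in~\eqref{e:kernel}. For $t\ge t_0$, let $v_t(u)$ and $r_t(u)$ be the contributions of the two sums. For $t<t_0$, take $v_t(u)=0$. The coefficients of $e^{-C_0t}v_t(u)$ are $\pm\frac1{\alpha!}\int X_t^\alpha g_{t,u}\,dx$. They are bounded in $C^\infty$ by (W3), because $\Gamma\subset\{\xi\ne0\}$.

\emph{Step 3: the remainder.} For $t\ge t_0$, the distribution $e^{(cN-C_0)t}r_t(u)$ is obtained from the $(e^{ct}X_t)^\alpha g_{t,u}$ by pushing forward under $\gamma_{t,s}$, differentiating, and averaging in $s$. These maps preserve $(\theta,y)$, so they are uniformly proper on $S$. Hence the rescaled remainders form a bounded set.

Suppose that $(p,\zeta)\notin\Gamma^u$ belongs to its wavefront set. Bounded times give admissible subfamilies, so $(p,\zeta)$ lies in the wavefront set of the subfamily $t\ge t_1$, for every $t_1$. Apply (W3) and let $t_1\to\infty$. The maps $\gamma_{t,s}$ converge in $C^\infty$ to $\gamma_\infty(\theta,x,y)=(\theta,0,y)$. By compactness, there is $q\in S$ with $p=\gamma_\infty(q)$ and
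$$d\gamma_\infty(q)^T\zeta=(\omega,0,\eta)\in\Gamma\cup0 .$$
This forces $\omega=\eta=0$. So $(p,\zeta)$ is conormal to $\{x=0\}$ and belongs to $\Gamma^u$, a contradiction.
\end{proof}

\begin{prop}\label{p:localdiff}
With $\cB$ as in Lemma~\ref{l:passage}, the set
$$\big\{e^{(cN/2-C_0)t}\,Q_{\Lambda,N}(T_P^U)\,T_t^Uu:\ t\ge0,\ u\in\cB\big\}$$
is admissible.
\end{prop}
\begin{proof}
Write $Q=Q_{\Lambda,N}(T_P^U)$. The semigroup property gives
$$QT_t^Uu=T^U_{t/2}\,Qv_{t/2}(u)+T^U_{t/2}\,Qr_{t/2}(u).$$
By~\eqref{e:CH}, the $e^{-C_0t/2}Qv_{t/2}(u)$ are bounded in $\cC_{N,N}$. By Lemma~\ref{l:decay}, the first term is then $O(e^{(C_0-cN/2)t})$ in $\cC_N$, and bounded subsets of $\cC_N$ are admissible. For the second term, apply the case $N=0$ of Lemma~\ref{l:passage} to the admissible set $\{e^{(cN-C_0)t/2}Qr_{t/2}(u)\}$.
\end{proof}

\subsection{Induction along Smale's order}
For a function $u$ of $t\in\R$, put $(\tau_Pu)(t)=u(t+P)$. Define
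$$D_i=Q_{\Lambda_i,N}(\tau_{P_{\Lambda_i}}),\qquad D_{\le i}=D_1\cdots D_i,\qquad D=D_{\le K},\qquad u_\psi(t)=\mathbf 1_{t\ge0}\,T_t\psi.$$

\begin{theo}\label{t:global}
Let $0<A<cN/2-C_0$, and let $\cB\subset\cD'(M,\cE)$ be admissible. Then the set $\{e^{At}(Du_\psi)(t):t\in\R,\ \psi\in\cB\}$ is admissible.
\end{theo}
\begin{proof}
We show by induction that $\{e^{At}D_{\le i}u_\psi(t)\}$ is admissible on $\Omega_i$. For $i=0$ there is nothing to prove. Note that all the functions of $t$ below vanish for $t$ below a fixed constant, and that bounded intervals of time always give admissible sets.

Assume the claim for $i-1$. Translations in time preserve it, so the claim for $i$ holds on $\Omega_{i-1}$. Now work in the chart of $\Lambda_i$. Let $\chi$ be a smooth function of $|x|$, supported in $S$ and equal to $1$ for $|x|\le1/4$. Put
$$f_\psi(t)=(V\chi)\,u_\psi(t),\qquad\mathcal K(t)=\mathbf 1_{t\ge0}\,T_t^U.$$
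By~\eqref{e:upstream} and the induction hypothesis, $\{e^{As}D_{\le i-1}f_\psi(s)\}$ is an admissible set supported in $S$.

For $t>0$ we have $(\partial_t+\X)(\chi u_\psi)=f_\psi$, and $\chi$ vanishes where orbits enter $U$. Integration along orbits gives $\chi u_\psi=\mathcal K\chi\psi+\mathcal K*f_\psi$ on $\R\times U$, where $*$ is convolution in time. A translation of a convolution may be put on either factor, so
$$\chi D_{\le i}u_\psi=D_{\le i-1}(D_i\mathcal K)\chi\psi+(D_i\mathcal K)*(D_{\le i-1}f_\psi).$$
Let $A'=cN/2-C_0$. By Proposition~\ref{p:localdiff}, the first term is admissible after multiplication by $e^{At}$. By the same proposition, so is the set
$$\big\{e^{A's'}(D_i\mathcal K)(s')\;e^{As}(D_{\le i-1}f_\psi)(s):\ s,s'\in\R,\ \psi\in\cB\big\}.$$
The second term, multiplied by $e^{At}$, is the integral of these elements along $s+s'=t$ against $e^{-(A'-A)s'}ds'$, with $s'$ bounded below. This measure is finite, so (W1) proves the claim near $\Lambda_i$.

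Finally, $D_{\le i}u_\psi(t+s)=T_sD_{\le i}u_\psi(t)$ for $t,s\ge0$. The claim therefore spreads to a neighbourhood of each point of $W^u(\Lambda_i)$, which completes the induction.
\end{proof}

Take for $\cB$ a single smooth section. The continuous bilinear forms $(\psi,\phi)\mapsto e^{At}\la Du_\psi(t),\phi\ra$ are then bounded at each pair $(\psi,\phi)$. The Banach--Steinhaus theorem for bilinear forms on Fr\'echet spaces gives $r$ and $C$ such that
\begin{equation}\label{e:BS}
|\la Du_\psi(t),\phi\ra|\le Ce^{-At}\|\psi\|_{C^r}\|\phi\|_{C^r},\qquad t\in\R.
\end{equation}
For $t\ge0$, this is~\eqref{e:difference}.

\section{Description of the spectrum and of the long time dynamics}\label{s:proof}

\subsection{Meromorphic continuation}
Put $q_N(z)=\prod_\Lambda Q_{\Lambda,N}(e^{P_\Lambda z})$, and let $\psi$ be a distribution with $\WF(\psi)\subset\Gamma^u$. For $\re z$ large,
\begin{equation}\label{e:laplace}
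q_N(z)R(z)\psi=\int_\R e^{-tz}\,Du_\psi(t)\,dt .
\end{equation}
By Theorem~\ref{t:global}, the right side is holomorphic for $\re z>-A$. As $A$ is arbitrary, $R(z)\psi$ is meromorphic on $\C$. In particular, $\pi_w\psi$ is defined for all such $\psi$, and $\WF(\pi_w\psi)\subset\Gamma^u$ by (W1). The identity $(\X+z)R(z)\psi=\psi$ shows that the polar part at $w$ is the finite sum
$$\sum_{k\ge0}(-1)^k\frac{(\X+w)^k\pi_w\psi}{(z-w)^{k+1}}.$$
Hence $\pi_w\psi\in\cS(w)$. Conversely, every $u\in\cS(w)$ satisfies
\begin{equation}\label{e:jordan}
T_tu=e^{tw}\sum_{k\ge0}\frac{(-t)^k}{k!}(\X+w)^ku,\qquad t\in\R.
\end{equation}
This gives $\pi_wu=u$. It also shows that the support and the wavefront set of $u$ are invariant under the flow.

\subsection{Proof of Theorem~\ref{t:states}}
\emph{Extension.} By Proposition~\ref{p:local}, a local state $v\in\cS_\Lambda(w)$ is represented by a generalized eigenvector in $\cC_N$. Let $\tilde\chi$ be a smooth function of $|y|$, compactly supported in $\{|y|<\delta\}$ and equal to $1$ for $|y|\le\delta/2$. Define
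$$E_\Lambda v=\pi_w(\tilde\chi v)\in\cS(w).$$
Each $T_t(\tilde\chi v)$ is supported in $W^u(\Lambda)$, so $E_\Lambda v$ is supported in $\overline{W^u(\Lambda)}$. By~\eqref{e:upstream}, $W^u(\Lambda)\cap S=\{x=0\}$. Hence, for all $t\ge0$, we have $T_t(\tilde\chi v)=T_t^Uv$ on $\{|x|<1/2,\ |y|<\delta/2\}$. Since $T_t^Uv$ is given by the analogue of~\eqref{e:jordan}, taking the residue of the Laplace transform shows that $E_\Lambda v=v$ on this set.

\emph{Generation.} Let $\cS_i$ be the space of those $u\in\cS(w)$ that vanish near $\Lambda_1,\dots,\Lambda_{i-1}$. By invariance of supports, such a $u$ vanishes on $\Omega_{i-1}$. In particular, $\cS_{K+1}=0$. By~\eqref{e:upstream}, the germ of $u\in\cS_i$ at $\Lambda_i$ is supported in $\{x=0\}$. Over that set, $\Gamma^u$ is the conormal bundle, so the germ is a local state. The resulting map $\cS_i\to\cS_{\Lambda_i}(w)$ has kernel $\cS_{i+1}$ and right inverse $E_{\Lambda_i}$. This proves~(3), and shows that $\cS(w)$ has finite dimension.

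\emph{The range of $\pi_w$.} Let $u\in\cS(w)$. By~\cite[Th.~8.2.3]{Ho}, there are smooth sections $\psi_k\to u$ with $\WF(\{\psi_k\})\subset\WF(u)$. Theorem~\ref{t:global} allows dominated convergence in~\eqref{e:laplace}, so $\pi_w\psi_k\to\pi_wu=u$. The subspace $\pi_w(C^\infty)\subset\cS(w)$ has finite dimension and is therefore closed. So it contains $u$, which proves~(1).

\emph{Orders of poles.} By~(1), $p(w)$ is the nilpotency order of $\X+w$ on $\cS(w)$. Taking germs gives the lower bound in~(4). For the upper bound, observe that $(\X+w)^{p_\Lambda(w)}E_\Lambda v$ vanishes near $\Lambda$. It is thus supported in the closed set $\bigcup_{\Lambda'\prec\Lambda}W^u(\Lambda')$. Decomposing it as in the generation step keeps all supports in this set, so it belongs to $\bigoplus_{\Lambda'\prec\Lambda}E_{\Lambda'}\cS_{\Lambda'}(w)$. Induction on $\prec$ finishes the proof. \qed

\subsection{Proof of Theorem~\ref{t:time}}
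\emph{The resolvent bound.} For $\re z$ large, \eqref{e:resolvent} is clear, so we may restrict to a vertical strip. Use~\eqref{e:BS} with $A+3$ in place of $A$. By~\eqref{e:laplace},
$$|q_N(z)\widehat C_{\psi,\phi}(z)|\le C\|\psi\|_{C^r}\|\phi\|_{C^r}$$
on any vertical strip in $\{\re z\ge-A-2\}$. The function $q_N$ is a finite product of factors $e^{Pz}-\lambda$ with $\lambda\ne0$. It has a bounded number of zeros, counted with multiplicity, in each disc of radius $3$. In a strip, $|q_N|$ is bounded below at any fixed distance from these zeros.

Hence each point $z_0$ of our strip is the centre of a circle, of radius between $1$ and $2$, on which $|q_N|$ is bounded below independently of $z_0$. Apply the maximum principle to $\widehat C_{\psi,\phi}(z)\prod(z-w)^{p(w)}$, where the product runs over the resonances inside the circle. This gives~\eqref{e:resolvent}.

\emph{The expansion.} Fix real numbers $z_1>\sigma_0$ larger than the growth rate of $T_t$ on $C^0$. For $k\ge2$, put
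$$\psi_k=(\X+z_1)^k\psi,\qquad G_k(z)=(z_1-z)^{-k}\,\widehat C_{\psi_k,\phi}(z).$$
We have $T_t\psi=\int_0^\infty\frac{s^{k-1}}{(k-1)!}e^{-z_1s}\,T_{t+s}\psi_k\,ds$. Fourier inversion of this convolution gives
$$C_{\psi,\phi}(t)=\frac1{2i\pi}\int_{\re z=\sigma_0}e^{tz}G_k(z)\,dz,\qquad t\ge0.$$
Since $R(z)(\X+z_1)=1+(z_1-z)R(z)$, the difference $G_k-\widehat C_{\psi,\phi}$ is holomorphic away from $z_1$. So the residue of $e^{tz}G_k(z)$ at a resonance $w$ is $\la T_t\pi_w\psi,\phi\ra$.

Take $k=2$ and move the contour to the left. We cross each line $\re z=\sigma$, $\sigma\in\Sigma$, along the heights $b_l$ with $l\to\pm\infty$, where $G_2=O(|z|^{-2})$ by~\eqref{e:resolvent}. We stop on a line $\re z=-A'$, where $A'>A$ and $[-A',-A)$ does not meet $\Sigma$. This proves~\eqref{e:expansion}, after $r$ is increased by $2$.

For~\eqref{e:packet}, integrate $e^{tz}G_k(z)$ around the rectangle
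$$|\re z-\sigma|\le\frac{\kappa}{1+t},\qquad b_l\le\im z\le b_{l+1},$$
with $\kappa>0$ small. On its boundary, the product in~\eqref{e:resolvent} is $O((1+t)^d)$ for some $d$ independent of $l$, and $|z_1-z|^{-k}=O((1+|l|)^{-k})$.

Under the separation condition, integrate instead around each $w$, on a circle whose radius is a small multiple of $(1+|w|)^{-C}$. This costs a fixed power of $1+|w|$, which is absorbed by taking $k$ large. \qed

\section{Optimality of the results}\label{s:sharp}

\subsection{Proof of Theorem~\ref{t:divisors}}
Take two copies of $\R\times(\R/2\pi\Z)$, with coordinates $(y,\theta)$ and $(x,\vartheta)$, carrying the vector fields $y\partial_y+\partial_\theta$ and $-x\partial_x+\omega\partial_\vartheta$. Glue them on $\{\pm x>0\}$ by
$$y=1/x,\qquad\theta-\log|y|=h_\pm(\vartheta+\omega\log|x|),$$
where $h_-(s)=s$ and $h_+(s)=s+\kappa\sin s$, with $0<\kappa<1$. The vector fields match. We obtain a Morse--Smale flow on the torus with one repelling and one attracting closed orbit, linear near both. Their resonances are $-\N+i\Z$ and $-1-\N+i\omega\Z$.

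In terms of Bessel functions, $e^{imh_+(s)}=\sum_{m'}J_{m'-m}(m\kappa)e^{im's}$. Choose $\kappa$ outside a countable set, so that none of these coefficients vanishes for $m\ge1$. By Baire's theorem, there is an irrational $\omega\in(1,2)$ such that
\begin{equation}\label{e:liouville}
|m'\omega-m|<e^{-m}|J_{m'-m}(m\kappa)|
\end{equation}
for infinitely many pairs $m>m'\ge1$.

The resonance $w_m=-1-im$ is simple. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and put $\psi_m=\chi(y)ye^{im\theta}$. On each compact subset of the first chart, $T_t\psi_m=e^{tw_m}ye^{im\theta}$ for $t$ large. So $u_m=\pi_{w_m}\psi_m$ equals $ye^{im\theta}$ in that chart.

Consider the coefficient of $e^{im'\vartheta}$ in $u_m$, in the second chart. Since $(V+w_m)u_m=0$, it is a homogeneous distribution in $x$ of degree $-1+i\Delta$, where $\Delta=m'\omega-m\neq0$. It is therefore determined by its values for $x\ne0$. For $m'\ne m$, the gluing formula shows that it equals $J_{m'-m}(m\kappa)\,x_+^{-1+i\Delta}$. As $\la x_+^{-1+i\Delta},\chi\ra=(i\Delta)^{-1}+O(1)$ for small $\Delta$, we get
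$$\big|\big\la\pi_{w_m}\psi_m,\ \chi(x)e^{-im'\vartheta}dx\,d\vartheta\big\ra\big|\ge e^m$$
for all large pairs satisfying~\eqref{e:liouville}. Every $C^r$ norm of these test functions grows polynomially in $m$. So the bilinear forms $\la\pi_{w_m}\cdot,\cdot\ra$ are not equicontinuous, and by Banach--Steinhaus they are unbounded at some smooth pair $(\psi,\phi)$. Since $T_t\pi_{w_m}=e^{tw_m}\pi_{w_m}$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{t:converse}, part (1)}
Let $p$ be a point where $W^u(\Lambda_-)$ and $W^s(\Lambda_+)$ are not transverse, and take $\zeta\in N_p^*W^u(\Lambda_-)\cap N_p^*W^s(\Lambda_+)$.

At $\Lambda_-$, choose an eigenvector $v_0(\theta)\delta_0(x)$ of $-\X_0$, with eigenvalue $w$. The function $v_0$ vanishes nowhere, as it solves a linear differential equation. Proposition~\ref{p:local} with $N=1$ gives a local state $v=(v_0(\theta)+O(|y|))\delta_0(x)$. Near $\Lambda_-$, its wavefront set is the whole conormal bundle of $\{x=0\}$.

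Suppose that $u\in\cS(w)$ has germ $v$. By~\eqref{e:jordan}, which holds for any flow, $\WF(u)$ is invariant. So it contains $\zeta$ and all its images under the flow. Being closed and conic, it then contains a covector of $N^*W^s(\Lambda_+)$ based on $\Lambda_+$. By hyperbolicity, such a covector is not in $\Gamma^u$. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{t:converse}, part (2)}
Let $W$ be equal to the constant $-\tr A_s$ near each critical element. Then all $|\lambda_{j\alpha\beta}|\le1$, so every $m_\Lambda$ vanishes for $\re w>0$. We show that the positive function $C(t)=\int_MT_t1\,d\mathrm{vol}$ grows exponentially. This is enough, because the Laplace transform of a positive function is singular at its abscissa of convergence (Landau's theorem).

Keep $p$ and $\Lambda_\pm$ as above. Let $\lambda$ be the largest Lyapunov exponent of $\Lambda_+$, and $\lambda_+$ the sum of its positive exponents. Take the chart of Section~\ref{s:chart} at $\Lambda_-$, with a small parameter $\eps$, and move $p$ along its orbit into $\{x=0\}$. Let $\mathsf D$ be a small disc around $p$ in $W^s(\Lambda_+)$, and put $\varrho_t=e^{-(\lambda+\eps)t}$.

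A point within distance $2\varrho_t$ of $\mathsf D$ follows the orbit of a point of $\mathsf D$ up to time $t$, with an error $O(e^{-\eps t/2})$. The mean of $W+\operatorname{div}V$ on $\Lambda_+$ is $\lambda_+$. So at such a point, for $t$ large,
$$g_t:=\exp\int_0^t(W+\operatorname{div}V)\circ\varphi^s\,ds\ \ge\ e^{(\lambda_+-\eps)t}.$$

Let $I_t$ be the set of points of $\{x=0\}$ within distance $\varrho_t$ of $\mathsf D$. We claim that its measure in $\{x=0\}$ is at least a constant times $\varrho_t^{\kappa}$, for some $\kappa$ with $\kappa\lambda<\lambda_+$. It contains an orbit arc through $p$. As $n\le3$, there are three cases.
\begin{itemize}
\item If $\dim W^u(\Lambda_-)=1$, take $\kappa=0$.
\item If $\dim W^u(\Lambda_-)=2$ and $W^s(\Lambda_+)$ has codimension $2$, take $\kappa=1$. Here $\lambda<\lambda_+$.
\item Otherwise, the two manifolds are surfaces tangent along the arc. Take $\kappa=1/2$.
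\end{itemize}

Fix $L$ with $cL>\lambda+1$; it does not depend on $\eps$. For $t$ large, $\gamma^+_{Lt}$ sends every point $(\theta,x,y)$ with $(\theta,0,y)\in I_t$ to within $2\varrho_t$ of $\mathsf D$. Lemma~\ref{l:shilnikov} also gives $\mathsf a_{Lt}\ge e^{-O(\eps)t}$. Therefore
$$C(t+Lt)=\int_M(T_{Lt}1)\,g_t\,d\mathrm{vol}\ \gtrsim\int_U\mathsf a_{Lt}\;g_t\circ\gamma^+_{Lt}\ \gtrsim\ e^{(\lambda_+-\kappa\lambda-O(\eps))t}.$$
The exponent is positive when $\eps$ is small. \qed

\subsection{Proof of Theorem~\ref{t:converse}, part (3)}
Fix an irrational $b\in(0,1)$. Let $a:\R\to[b-1,b]$ be smooth and even, equal to $b-1$ for $|\xi|\le1$ and to $b$ for $|\xi|\ge5/4$. On $\mathbb{RP}^1\times\mathbb{RP}^1$, consider the diffeomorphism
$$f(\xi,\eta)=(2\xi,\ e^{a(\xi)}\eta).$$
Its nonwandering set consists of the four hyperbolic fixed points $\{0,\infty\}^2$, and there is no cycle. The saddles $(0,0)$ and $(\infty,0)$ are connected along $\{\eta=0\}$. The ratio $b/(1-b)$ of their transverse exponents is the modulus of Palis~\cite{Pa}.

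Let $V$ generate the suspension of $f^{-1}$. Let $\chi\in C_c^\infty((-2,2))$ be even and equal to $1$ on $[-1,1]$. Take $\psi=e^{-\eta^2}$ and $\phi=\chi(\xi)e^{-\eta^2}d\xi\,d\eta\,d\theta$, both multiplied by a bump function of the suspension variable $\theta\in(0,1)$. Up to an entire function, $\widehat C_{\psi,\phi}(z)$ is the product of a nonzero entire function and $\sum_{k\ge1}c_ke^{-kz}$, where
$$c_k=\int\chi(\xi)\,\Psi\Big(\sum_{i=0}^{k-1}a(2^i\xi)\Big)d\xi,\qquad\Psi(s)=\sqrt\pi\,(1+e^{2s})^{-1/2}.$$
If $\xi=2^{-j}v$ with $v\in[1,2]$ and $0\le j<k$, the argument of $\Psi$ is $(k-1)b+a(v)-j$. Since $\Psi(s)\le\sqrt\pi\min(1,e^{-s})$, we obtain
$$c_k=2\int_1^2\sum_{j\in\Z}2^{-j}\,\Psi\big((k-1)b+a(v)-j\big)\,dv+O(2^{-k}+e^{-bk}).$$
Put $s_l=\log2-2i\pi l$. Poisson summation and Euler's beta integral give
$$\sum_{j\in\Z}2^{-j}\Psi(s-j)=\frac12\sum_{l\in\Z}\Gamma\Big(\frac{s_l}2\Big)\Gamma\Big(\frac{1-s_l}2\Big)e^{-s_ls}.$$
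It follows that
$$2^{bk}c_k=\sum_{l\in\Z}g_l\,e^{2i\pi lbk}+o(1),\qquad g_l=\Gamma\Big(\frac{s_l}2\Big)\Gamma\Big(\frac{1-s_l}2\Big)\int_1^2e^{s_l(b-a(v))}dv.$$
The last integral has modulus between $\frac34-\frac12$ and $2$. So the $g_l$ are summable and all nonzero.

Let $z_0=-b\log2+2i\pi(lb+m)$ with $l,m\in\Z$. As $b$ is irrational, dominated convergence gives
$$\lim_{h\downarrow0}\ h\sum_{k\ge1}c_ke^{-k(z_0+h)}=g_l\ne0 .$$
These points $z_0$ are dense in the line $\re z=-b\log2$, to the right of which the series converges. So there is no meromorphic continuation across any part of this line. \qed

\appendix

\section{Floquet coordinates and Shilnikov's boundary value problem}

\subsection{Coordinates}
Let $\mathsf M$ be the linearized Poincar\'e map of a closed orbit. Let $J$ be $-1$ on the generalized eigenspaces of its negative eigenvalues, and $+1$ on the others. Then $J\mathsf M$ has a real principal logarithm $PA$, where $A=A_s\oplus A_u$ commutes with $J=J_s\oplus J_u$. In the frame $d\varphi^\theta e^{-\theta A}$ of the normal bundle, the linearized flow has the constant generator $A$, and the identification is the one stated in Section~\ref{s:chart}. At a fixed point, take $A=dV(\Lambda)$.

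Starting from a $J$-invariant Euclidean norm, put $|x|^2=\int_0^\infty\|e^{tA_s}x\|^2dt$ and $|y|^2=\int_0^\infty\|e^{-tA_u}y\|^2dt$. This gives the inequalities on $A_s$ and $A_u$.

In a tubular neighbourhood, the local stable and unstable manifolds are smooth graphs $y=g_s(\theta,x)$ and $x=g_u(\theta,y)$, with $g_s,g_u$ vanishing to second order on $\Lambda$. Taking $x-g_u$ and $y-g_s$ as new coordinates gives~\eqref{e:V}. A dilation of $(x,y)$ makes $F,G,H_1,H_2$ small in $C^1$.

\subsection{Proof of Lemma~\ref{l:shilnikov}}
Look for the orbit, for $0\le s\le t$, in the form
$$\big(\theta-t+s+\vartheta(s),\ \ e^{-cs}\hat x(s),\ \ e^{-c(t-s)}\hat y(s)\big).$$
Every orbit segment in $U$ has $|\hat x|,|\hat y|\le1$. The differential equation and the boundary conditions are equivalent to
\begin{align*}
\hat x(s)&=e^{s(A_s+c)}x+\int_0^se^{(s-s')(A_s+c)}F\,\hat x(s')\,ds',\\
\hat y(s)&=e^{(s-t)(A_u-c)}y-\int_s^te^{(s-s')(A_u-c)}G\,\hat y(s')\,ds',\\
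\vartheta(s)&=-\int_s^t\big(e^{-cs'}H_1\hat x(s')+e^{-c(t-s')}H_2\hat y(s')\big)\,ds',
\end{align*}
where $F,G,H_1,H_2$ are evaluated on the orbit at time $s'$. All the exponential kernels have integral at most $1/c$. For $\eps$ small, the right side therefore maps the set $\{|\hat x|,|\hat y|\le2\}$ of continuous triples into its interior, with Lipschitz constant $O(\eps)$ in the sup norm. Its derivatives of every order, in the unknowns and in $q$, are bounded independently of $t$.

By the contraction principle with parameters, there is a unique fixed point, and all its derivatives in $q$ are bounded independently of $t$. The orbit stays in $U$ because $|x|$ and $|y|$ are monotone. The bounds on $e^{ct}X_t=\hat x(t)$, $e^{ct}Y_t=\hat y(0)$ and $\Theta_t=\vartheta(0)$ follow, and the third equation gives $\partial_x\Theta_t=O(\eps)$. The vanishing statements express the invariance of $\{x=0\}$ and $\{y=0\}$.

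The map $\gamma_t^+$ is a bijection onto the open set of points whose backward orbit stays in $U$ for time $t$. Its inverse $p\mapsto(\theta(p),x(\varphi^{-t}p),y(p))$ is smooth. So $\gamma_t^+$ and $\gamma_t^-=\varphi^{-t}\circ\gamma_t^+$ are diffeomorphisms onto their images. In particular, $\det\partial_xX_t$ does not vanish, and its modulus is bounded with all derivatives. The cocycle solves $\dot\Phi=-B\Phi$ along the orbit. By Duhamel's formula, its derivatives of order $k$ in $q$ are $O((1+t)^ke^{(C_0-1)t})$. This bounds $\mathsf a_t$.

Finally, by~\eqref{e:V}, the cone $\{|\delta\theta|,|\delta y|\le|\delta x|\}$ is preserved by the backward flow in $U$. A variation of the orbit with respect to $x$ lies in this cone at time $t$, hence at all earlier times. So the matrix $Z(s)=\partial_x\big(e^{-cs}\hat x(s)\big)$ satisfies $\dot Z=(A_s+O(\eps))Z$ and $Z(0)=\mathrm{Id}$. Liouville's formula gives the lower bound on $\det\partial_xX_t=\det Z(t)$. \qed

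\end{document}
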